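\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sd}{\mathbin\triangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\bar}{\overline}
\newcommand{\cube}[2]{\square_{#1,#2}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{A short proof of the characterisations of strong $\Delta$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

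\begin{abstract}
Calvert, Dermenjian, Fink and Smith gave five equivalent descriptions of strong $\Delta$-matroids, in terms of exchange properties, a parity lift, and peerless and isolated antipodes.
We prove their theorem from the definitions by two short extremal arguments, with no use of polytopes and no analysis of configurations in small cubes.
We also give a brief proof of their result that the peerless antipode equations are the tropicalisation of a basis of quadrics for the orthogonal Grassmannian.
\end{abstract}

\section{Introduction}

Brualdi \cite{Bru69} showed that an exchange between two bases of a matroid can always be made in both bases at once, and Wenzel \cite{Wen93} extended this to even $\Delta$-matroids.
For general $\Delta$-matroids, two-sided exchange is a real restriction, and it can be imposed in two ways.
The \emph{weak Wenzel exchange property} lets us prescribe one of the exchanged elements.
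The \emph{hyperplane exchange property} of Borovik, Gelfand and White \cite{BGW03} asks only that some exchange exist.

Calvert, Dermenjian, Fink and Smith \cite{CDFS26} proved that the two properties agree, and that conditions which look far weaker define the same class.
Any two feasible sets are opposite vertices, or an \emph{antipode}, of a unique face of the cube.
The antipode is \emph{peerless} if no other pair of opposite vertices of that face is feasible, and \emph{isolated} if no other vertex of that face is feasible.
Write $\bar M$ for the set system obtained from $M$ by adding a new element $*$ to each feasible set of odd size.
Their main theorem is as follows.

\begin{maintheorem}[{\cite[Theorem A]{CDFS26}}]\label{thm:A}
For a set system $M$ on $[n]$, the following are equivalent, and each implies that $M$ is a $\Delta$-matroid.
\begin{enumerate}
\item\label{c:hyp} The hyperplane exchange property holds for $M$.
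\item\label{c:wen} The weak Wenzel exchange property holds for $M$.
\item\label{c:lift} The lift $\bar M$ is an even $\Delta$-matroid.
\item\label{c:peer} No antipode of $M$ in a cube of dimension at least $3$ is peerless.
\item\label{c:local} No antipode of $M$ in a cube of dimension $3$ or $4$ is peerless, and none in a cube of dimension at least $5$ is isolated.
\end{enumerate}
\end{maintheorem}

The equivalence \eqref{c:wen}$\Leftrightarrow$\eqref{c:lift} is older: it is due to Geelen and was published by Murota \cite[Theorem 3.1]{Mur21}.
The only earlier proof of the whole theorem that we know is the original one.
It takes as input that equivalence, Wenzel's theorem, and the Gelfand--Serganova description of $\Delta$-matroid polytopes by their edges.
It then reaches \eqref{c:lift} in three separate arguments, starting from \eqref{c:hyp}, \eqref{c:peer} and \eqref{c:local}.
These involve nested inductions \cite[Lemma 2.8, Claim 2.9]{CDFS26}, a study of two-dimensional faces \cite[Proposition 3.6]{CDFS26} and a case analysis in the $4$-cube \cite[Lemma 3.18]{CDFS26}.

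We instead prove the single cycle
\[
\eqref{c:wen}\Rightarrow\eqref{c:hyp}\Rightarrow\eqref{c:peer}\Rightarrow\eqref{c:local}\Rightarrow\eqref{c:lift}\Rightarrow\eqref{c:wen},
\]
whose first three steps are immediate, and we assume no earlier result.
The new ingredient is the observation behind Lemma~\ref{lem:descent}:
\emph{if \eqref{c:local} holds and $\emptyset$ is feasible, then every feasible set with at least three elements is the symmetric difference of three feasible proper subsets.}
So a minimal feasible set meeting a given set $U$ in an odd number of elements has size at most two.
Taking $U$ to be a singleton gives the exchange axiom for $M$, and taking $U=[n]$ gives the exchange axiom for $\bar M$ at the element $*$.

The few lines leading from these two facts to \eqref{c:lift} are Geelen's \cite[Section 3.2]{Mur21}, who had obtained the facts from \eqref{c:wen}.
The last step of the cycle is Wenzel's theorem, of which we include a short proof (Proposition~\ref{prop:wenzel}).
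For matroids, the passage from local to global exchange is described in \cite{CDFS26} as folklore, with a pointer to \cite[Section 1.9]{BGW03}; see \cite[Theorem 4]{MS17} for a related result of Shioura on valuated matroids.

Condition \eqref{c:peer} can be written as a system $\cG_n$ of tropical equations, which we recall in Section~\ref{s:equations}.
The second theorem of \cite{CDFS26} gives these equations a geometric source.

\begin{maintheorem}[{\cite[Theorem B]{CDFS26}}]\label{thm:B}
The ideal $\cI_n$ of the orthogonal Grassmannian $\OGr(n,2n+1)\subseteq\mathbb P^{2^n-1}$ has a generating set $\cP_n$ which is a basis of its degree two part and whose tropicalisation is $\cG_n$.
\end{maintheorem}

The original proof uses an explicit basis computed in \cite[Theorem A.10]{CDFS25}.
In Section~\ref{s:equations} we show from classical facts that a generic basis of each weight space will do.
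This proves Theorem~\ref{thm:B} as stated, although it does not recover that explicit basis.
The proof of Theorem~\ref{thm:A} is independent of Section~\ref{s:equations}.

\section{Exchange properties and the parity lift}

\subsection{$\Delta$-matroids and strong $\Delta$-matroids}

A \emph{set system} $M$ is a family of subsets of a finite ground set, and its members are called \emph{feasible}.
It is \emph{even} if the sizes of all feasible sets have the same parity.

\begin{definition}[{\cite{Bou87}}]
A set system $M$ is a \emph{$\Delta$-matroid} if
\begin{equation}\label{ax:delta}
\text{for all $A,B\in M$ and $a\in A\sd B$, some $b\in A\sd B$ has $A\sd\{a,b\}\in M$.}
\end{equation}
\end{definition}

The \emph{weak Wenzel exchange property} is the requirement that
\begin{equation}\label{ax:wen}
\text{for all $A,B\in M$ and $a\in A\sd B$, some $b\in A\sd B$ has $A\sd\{a,b\},\,B\sd\{a,b\}\in M$,}
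\end{equation}
and the \emph{hyperplane exchange property} is the requirement that
\begin{equation}\label{ax:hyp}
\text{for all distinct $A,B\in M$, some $a,b\in A\sd B$ have $A\sd\{a,b\},\,B\sd\{a,b\}\in M$.}
\end{equation}
A $\Delta$-matroid satisfying \eqref{ax:hyp} is \emph{strong}.
All three properties permit $b=a$, although in an even set system parity forces $b\ne a$.

\emph{Twisting} $M$ by a set $A$ means replacing each feasible set $S$ with $S\sd A$.
This leaves symmetric differences unchanged, so it preserves evenness and each of the three properties.

The \emph{lift} $\bar S\subseteq[n]\cup\{*\}$ of a set $S\subseteq[n]$ is whichever of $S$ and $S\cup\{*\}$ has even size.
The lift $\bar M=\{\bar S:S\in M\}$ of a set system on $[n]$ is therefore even.
We have $\bar S\sd\bar T=\bar{S\sd T}$, and in particular, for distinct $a,b\in[n]$,
\begin{equation}\label{eq:lift}
\bar S\sd\{a,b\}=\bar{S\sd\{a,b\}},\qquad \bar S\sd\{a,*\}=\bar{S\sd\{a\}}.
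\end{equation}

\subsection{Even $\Delta$-matroids}

We prove Wenzel's theorem so that nothing is left to a citation.
The argument is modelled on the familiar proof for matroids, in which a fundamental circuit and a fundamental cocircuit through $a$ must share a second element; see \cite{Bou98} for orthogonality of this kind in greater generality.
Their roles are played below by $X\cup\{a\}$ and $Y\cup\{a\}$.

\begin{proposition}[{\cite{Wen93}}]\label{prop:wenzel}
Let $N$ be an even $\Delta$-matroid, let $A,B\in N$ and let $a\in A\sd B$.
Then some $b\in(A\sd B)\setminus\{a\}$ has $A\sd\{a,b\},\,B\sd\{a,b\}\in N$.
\end{proposition}

\begin{proof}
Twist so that $A=\emptyset$, and then discard the feasible sets not contained in $B$.
This preserves \eqref{ax:delta}, since an exchange between subsets of $B$ stays inside $B$.
We must show that the sets
\[
X=\{x\in B\setminus\{a\}:\{a,x\}\in N\},\qquad
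Y=\{y\in B\setminus\{a\}:B\setminus\{a,y\}\in N\}
\]
meet, so suppose that they are disjoint.
Call a feasible set \emph{optimal} if it maximises the weight
\[
w(S)=|S\cap Y|-|S\cap X|
\]
over $N$.
Twisting by $B$ interchanges $X$ and $Y$, and turns $S$ into $B\setminus S$, whose new weight is $w(S)+|X|-|Y|$.
It thus replaces the optimal sets with their complements in $B$, so we may assume that some optimal set contains $a$.

Let $S$ be minimal among the optimal sets containing $a$.
Applying \eqref{ax:delta} to $(\emptyset,S,a)$ gives an element $x\in S\cap X$.
Applying it to $(S,\emptyset,x)$ gives $z\in S\setminus\{x\}$ such that $S'=S\setminus\{x,z\}$ is feasible.
Removing $x$ raises the weight by one, because $x\notin Y$.
As $S$ is optimal, removing $z$ must lower it by one, so $z\in Y$ and $S'$ is optimal.
But $a\notin X\cup Y$, so $a\in S'$, contradicting the minimality of~$S$.
\end{proof}

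\section{Antipodes and strong $\Delta$-matroids}

We identify a face of $[0,1]^n$ with the family of sets indexing its vertices.
The smallest face containing $A,B\subseteq[n]$ is then the \emph{cube}
\[
\cube AB=\{S:A\cap B\subseteq S\subseteq A\cup B\},
\]
of dimension $|A\sd B|$.
Its \emph{antipodes} are the unordered pairs $\{S,T\}$ with $S\cap T=A\cap B$ and $S\cup T=A\cup B$.

\begin{definition}[{\cite[Definition 3.1]{CDFS26}}]
An \emph{antipode of $M$} is a pair $\{A,B\}$ of feasible sets, always regarded in the cube $\cube AB$.
A \emph{peer} of it is a different antipode of $\cube AB$ whose members are both feasible.
We call $\{A,B\}$ \emph{peerless} if it has no peer, and \emph{isolated} if $M\cap\cube AB=\{A,B\}$.
\end{definition}

An isolated antipode is peerless.
Twisting is a symmetry of $[0,1]^n$, so it preserves both notions.

\subsection{Antipode cryptomorphisms for strong $\Delta$-matroids}

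Condition \eqref{c:local} is used only through the following lemma.

\begin{lemma}\label{lem:descent}
Let $M$ satisfy \eqref{c:local}.
Suppose that $A,B\in M$ and $U\subseteq[n]$ are such that $|(A\sd B)\cap U|$ is odd.
Then $A\sd D\in M$ for some $D\subseteq A\sd B$ with $|D|\le2$ and $|D\cap U|=1$.
\end{lemma}

\begin{proof}
Twist so that $A=\emptyset$.
Let $D$ be minimal among the feasible subsets of $B$ that meet $U$ in an odd number of elements; $B$ itself is such a subset.
It is enough to show that $|D|\le 2$, so suppose that $|D|\ge3$.

Take a maximal chain $\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_r=D$ of feasible subsets of $D$.
Two consecutive terms form an isolated antipode, so by \eqref{c:local} they differ in at most two elements.
The numbers $|D\setminus C_i|$ thus fall from $|D|\ge 3$ to $0$ in steps of at most two, and some term $C$ has $|D\setminus C|\in\{3,4\}$.

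By \eqref{c:local}, the antipode $\{C,D\}$ has a peer $\{S,T\}$.
Since $S\cap T=C$ and $S\cup T=D$, we have
\[
D=C\sd S\sd T.
\]
Hence one of the feasible sets $C,S,T$ meets $U$ in an odd number of elements.
All three are proper subsets of $D$, because if one of $S,T$ were $D$ then the other would be $C$.
This contradicts the minimality of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly \eqref{ax:wen} implies \eqref{ax:delta} and \eqref{ax:hyp}.
So \eqref{c:wen} implies \eqref{c:hyp}, and also that $M$ is a $\Delta$-matroid.

\smallskip\noindent
\eqref{c:hyp}$\Rightarrow$\eqref{c:peer}.
If $|A\sd B|\ge3$, the two sets supplied by \eqref{ax:hyp} form a peer of $\{A,B\}$, since $\{a,b\}$ is a nonempty proper subset of $A\sd B$.

\smallskip\noindent
\eqref{c:peer}$\Rightarrow$\eqref{c:local}.
Isolated antipodes are peerless.

\smallskip\noindent
\eqref{c:local}$\Rightarrow$\eqref{c:lift}.
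Lemma~\ref{lem:descent} with $U=\{a\}$ shows that $M$ satisfies \eqref{ax:delta}.
With $U=[n]$ it shows that
\begin{equation}\label{eq:odd}
\text{if $A,B\in M$ and $|A\sd B|$ is odd, then some $b\in A\sd B$ has $A\sd\{b\}\in M$.}
\end{equation}
We now follow Geelen \cite[Section 3.2]{Mur21}, using \eqref{eq:lift} to pass between $M$ and $\bar M$.
Given $A,B\in M$ and $a\in\bar A\sd\bar B$, we need $b\in\bar A\sd\bar B$ with $\bar A\sd\{a,b\}\in\bar M$.
If $a=*$, then $|A\sd B|$ is odd and \eqref{eq:odd} supplies $b$.
If $a\ne*$, then \eqref{ax:delta} either supplies a suitable $b\ne a$ or shows that $A\sd\{a\}\in M$.
In the latter case, take $b=*$ if $|A\sd B|$ is odd, and otherwise obtain $b$ by applying \eqref{eq:odd} to $A\sd\{a\}$ and~$B$.

\smallskip\noindent
\eqref{c:lift}$\Rightarrow$\eqref{c:wen}.
Given $A,B\in M$ and $a\in A\sd B$, apply Proposition~\ref{prop:wenzel} to $\bar A,\bar B\in\bar M$ and $a$, obtaining $b$.
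By \eqref{eq:lift}, either $b\in A\sd B$ and $A\sd\{a,b\},\,B\sd\{a,b\}\in M$, or $b=*$ and $A\sd\{a\},\,B\sd\{a\}\in M$.
\end{proof}

\subsection{Antipode cryptomorphisms for even $\Delta$-matroids and matroids}

In \cite{CDFS26} the even case is a step towards Theorem~\ref{thm:A}.
Here it is a consequence.

\begin{corollary}[{\cite[Sections 3.1 and 3.2]{CDFS26}}]
For an even set system, each of \eqref{c:peer} and \eqref{c:local} is equivalent to being a $\Delta$-matroid.
For a set system whose members all have the same size, each is equivalent to being the family of bases of a matroid.
\end{corollary}

\begin{proof}
If $M$ is even, then $*$ lies in all members of $\bar M$ or in none, so \eqref{c:lift} says that $M$ is a $\Delta$-matroid.
If all feasible sets have the same size, then \eqref{ax:delta} is equivalent to the basis exchange axiom.
\end{proof}

\section{Peerless antipodes from generic quadrics}\label{s:equations}

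\subsection{Tropical equations}

Take one variable $x_S$ for each $S\subseteq[n]$.
The \emph{tropicalisation} of a complex polynomial in these variables is the formal sum, over the Boolean semifield, of the monomials occurring in it.
The \emph{peerless antipode equations} \cite[Definition 4.1]{CDFS26} are
\[
\cG_n=\{g_Q: Q\text{ a cube},\ \dim Q\ge3\},\qquad
g_Q=\bigoplus_{\{S,T\}\text{ an antipode of }Q}x_S\odot x_T .
\]
A set system satisfies $g_Q$ when the number of terms with both $S$ and $T$ feasible is not one.
Thus satisfying $\cG_n$ is condition \eqref{c:peer}.

\subsection{Quadrics vanishing on $\OGr(n,2n+1)$}

The variety $\OGr(n,2n+1)$ is embedded in the projectivised spin representation, and $x_S$ is the coordinate for the weight with entries $\frac12$ on $S$ and $-\frac12$ elsewhere.
Rescaling the coordinates does not affect Theorem~\ref{thm:B}.
We use three classical facts.
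\begin{itemize}
\item[(F1)] For a suitable scaling, $\OGr(n,2n+1)$ is the closure of the set of points $x_S=\Pf Z_{\bar S}$.
Here $Z=(z_{ij})$ runs over the skew-symmetric matrices indexed by $[n]\cup\{*\}$, and $Z_{\bar S}$ is a principal submatrix.
This is Chevalley's parametrisation \cite[Section 2.3]{Man09}, under the usual identification of $\OGr(n,2n+1)$ with a component of $\OGr(n+1,2n+2)$.
\item[(F2)] The ideal $\cI_n$ is generated in degree two. This is Kostant's theorem; see \cite[Section 2.4]{Man09}.
\item[(F3)] For each $A\subseteq[n]$, some substitution $x_S\mapsto c_Sx_{S\sd A}$ with all $c_S\ne0$ preserves $\cI_n$.
It is the action of a representative in $\mathrm{Spin}(2n+1)$ of the Weyl group element changing the signs indexed by $A$.
\end{itemize}

For a cube $Q$, let $W_Q$ be the space of quadrics in $\cI_n$ that involve only the monomials $x_Sx_T$ with $\{S,T\}$ an antipode of $Q$.
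Two quadratic monomials have the same weight exactly when they come from antipodes of the same cube.
As $\cI_n$ is stable under the maximal torus, its degree two part is $\bigoplus_Q W_Q$.

\begin{lemma}\label{lem:weights}
Let $\{A,B\}$ be an antipode of a cube $Q$.
If $\dim Q\le2$, then $W_Q=0$.
If $\dim Q\ge3$, then $x_Ax_B$ occurs in some element of $W_Q$.
\end{lemma}

\begin{proof}
By (F3) we may assume that $A=\emptyset$, so that $\dim Q=|B|$.
Under (F1), the monomials allowed in $W_Q$ become $1$ if $B=\emptyset$, become $z_{i*}$ if $B=\{i\}$, and become $z_{ij}$ and $z_{i*}z_{j*}$ if $B=\{i,j\}$.
In each case they satisfy no linear relation, so $W_Q=0$.

If $|B|\ge3$, fix $a\in B$ and expand $\Pf Z_{\bar B}$ along row $a$.
This shows that, with suitable signs,
\[
x_\emptyset x_B-\sum_{b\in\bar B\setminus\{a\}}\pm\, x_{B\cap\{a,b\}}\,x_{B\setminus\{a,b\}}\in W_Q .
\]
Each $B\cap\{a,b\}$ is a nonempty proper subset of $B$, so the term $x_\emptyset x_B$ is not cancelled.
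\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Q$ be a cube of dimension at least $3$.
By Lemma~\ref{lem:weights}, $W_Q$ is nonzero, and its elements with tropicalisation $g_Q$ form the complement of finitely many hyperplanes, one for each antipode of~$Q$.
This complement is dense in $W_Q$, so it contains a basis of $W_Q$.
Let $\cP_n$ be the union of one such basis for each $Q$.
Its tropicalisation is $\cG_n$.
Since $W_Q=0$ for the remaining cubes, $\cP_n$ is a basis of the degree two part of $\cI_n$, and by (F2) it generates $\cI_n$.
\end{proof}

\begin{thebibliography}{CDFS26}

\bibitem[BGW03]{BGW03}
A.~V. Borovik, I.~M. Gelfand and N.~White,
\emph{Coxeter Matroids}, Progress in Mathematics 216, Birkh\"auser, 2003.

\bibitem[Bou87]{Bou87}
A.~Bouchet, Greedy algorithm and symmetric matroids,
\emph{Math. Programming} 38 (1987), 147--159.

\bibitem[Bou98]{Bou98}
A.~Bouchet, Multimatroids II. Orthogonality, minors and connectivity,
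\emph{Electron. J. Combin.} 5 (1998), R8.

\bibitem[Bru69]{Bru69}
R.~A. Brualdi, Comments on bases in dependence structures,
\emph{Bull. Austral. Math. Soc.} 1 (1969), 161--167.

\bibitem[CDFS25]{CDFS25}
K.~Calvert, A.~Dermenjian, A.~Fink and B.~Smith,
Quadratic exchange equations for Coxeter matroids, arXiv:2511.13498, 2025.

\bibitem[CDFS26]{CDFS26}
K.~Calvert, A.~Dermenjian, A.~Fink and B.~Smith,
Characterisations of strong $\Delta$-matroids, arXiv:2607.02419, 2026.

\bibitem[Man09]{Man09}
L.~Manivel, On spinor varieties and their secants,
\emph{SIGMA} 5 (2009), 078; arXiv:0904.0565.

\bibitem[Mur21]{Mur21}
K.~Murota, A note on M-convex functions on jump systems,
\emph{Discrete Appl. Math.} 289 (2021), 492--502; arXiv:1907.06209.

\bibitem[MS17]{MS17}
K.~Murota and A.~Shioura,
On equivalence of M$^\natural$-concavity of a set function and submodularity of its conjugate, arXiv:1707.09091, 2017.

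\bibitem[Wen93]{Wen93}
W.~Wenzel, $\Delta$-matroids with the strong exchange conditions,
\emph{Appl. Math. Lett.} 6 (1993), 67--70.

\end{thebibliography}
\end{document}
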